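\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\Bes}{B^m_{\infty1}(\R)}
\newcommand{\Tay}{\mathscr T^{(m)}_{A,K}}
\newcommand{\ri}{\mathrm i}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the trace formulae]{A short proof of the trace formulae for perturbations of class $\bS_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the general trace formula of Aleksandrov and Peller for perturbations of class $\bS_m$ and functions in the Besov space $\Bes$. The original proof depends on a deep estimate of Potapov, Skripka and Sukochev. We derive that estimate, with the best constant, from a matrix identity of Dinh, Le and Vuong, which we prove directly from the Herglotz theorem. In particular, we obtain an elementary construction of the spectral shift function $\eta_m$ of order $m$ and the sharp bound $\|\eta_m\|_{L^1}\le\|K\|_{\bS_m}^m/m!$.
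\end{abstract}

\maketitle

\section{\bf Introduction}

Our aim is a short proof of the general trace formula of Aleksandrov and Peller \cite{AP} for perturbations in the Schatten--von Neumann class $\bS_m$, $m\ge1$.

Let $A$ be a self-adjoint operator, possibly unbounded, let $K\in\bS_m$ be self-adjoint, and put $A_t=A+tK$. The subject began with the formula
\begin{equation}\label{taylor}
\tr\big(\Tay f\big)=\int_\R f^{(m)}(x)\eta_m(x)\,dx,
\qquad
\Tay f\df f(A+K)-\sum_{j=0}^{m-1}\frac1{j!}\frac{d^j}{dt^j}f(A_t)\Big|_{t=0},
\end{equation}
in which $\eta_m\in L^1(\R)$ does not depend on $f$. It goes back to Lifshits \cite{L} and Krein \cite{Kr} for $m=1$ and to Koplienko \cite{Ko} for $m=2$. Peller \cite{Pe1,Pe2} extended these two cases to functions in Besov spaces. For $m\ge3$ the formula was proved by Potapov, Skripka and Sukochev \cite{PSS}, for $f$ whose derivatives of orders $0,\dots,m$ have integrable Fourier transforms.

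Aleksandrov and Peller \cite[Theorems 6.4 and 6.5]{AP} then showed that to every finite measure $\mu$ on $\R$ there corresponds a finite measure $\mu_{\{A,K\}}$ such that
\begin{equation}\label{general}
\tr\big\langle f(A_t),\mu^{(m)}\big\rangle=\int_\R f^{(m)}\,d\mu_{\{A,K\}},\qquad f\in\Bes.
\end{equation}
A suitable choice of $\mu$ turns \eqref{general} into \eqref{taylor}.

The difficulty in \eqref{general} is the inequality
\begin{equation}\label{key}
\Big|\tr\Big(\frac{d^m}{dt^m}f(A_t)\Big)\Big|\le c_m\big\|f^{(m)}\big\|_{L^\infty}\|K\|_{\bS_m}^m .
\end{equation}
In \cite{AP} it is quoted from \cite{PSS} and extended by approximation. In \cite{PSS} it is deduced from $\bS_p$ estimates for multiple operator integrals. These are proved by an induction that builds on the theorem of Potapov and Sukochev \cite{PS} on Lipschitz functions, and so on vector-valued harmonic analysis. Caspers and Reimann \cite{CR} have revisited them with newer results on Schur multipliers. Such estimates say more than \eqref{key}, and we do not reprove them. We show that the trace formula does not need them.

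Our tool comes from work on the Bessis--Moussa--Villani conjecture. Hein\"avaara \cite{H} attached to a pair of Hermitian matrices a positive measure on the plane, whose density is given by the imaginary parts of the eigenvalues of a matrix pencil. He deduced that $t\mapsto\tr f(A_t)$ has a nonnegative $m$th derivative if $f^{(m)}\ge0$ and either $m$ is even or $K\ge0$. Pradhan and Skripka \cite{PrS} used this to show that $\eta_m\ge0$ in the same cases, taking the existence of $\eta_m$ from \cite{PSS}. Recently Dinh, Le and Vuong \cite{DLV} found the matrix identity
\begin{equation}\label{planar}
\tr f(A+tK)=\tr f(A+tD)+t^2\iint_{\R^2}f''(x+ty)\rho(x,y)\,dx\,dy,
\end{equation}
where $D$ is the block diagonal part of $K$ with respect to $A$ and $\rho\ge0$. They compared Taylor coefficients in it to obtain inequalities for words in two positive matrices.

The main observation of this paper is that \eqref{planar} gives \eqref{key} at once, for all $m$ and $K$, with $c_m=1$. Indeed, after $m$ differentiations at $t=0$ the right-hand side involves only $f^{(m)}$, and the homogeneous form of the same identity, applied to $|y|^m$, evaluates the resulting bound. For even $m$ or $K\ge0$ the constant $1$ can also be read off from the positivity results above. For odd $m\ge3$ and indefinite $K$ it appears to be new.

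In \S\,2 we recall the definition of $\Bes$, and in \S\,3 we treat operator derivatives. The heart of the proof is \S\,4, where \eqref{planar} and \eqref{key} are established for matrices. Formula \eqref{general} is proved in \S\,5. In \S\,6 we show that $\mu_{\{A,K\}}$ is absolutely continuous whenever $\mu$ is, and obtain \eqref{taylor} and the other special cases considered in \cite{AP}. The proofs use only textbook facts, and no theory of multiple operator integrals.

We write $(\F f)(s)=\int f(x)e^{-\ri sx}\,dx$. The space of finite complex Borel measures on $\R$ is denoted by $\M(\R)$ and identified with the dual of $C_0(\R)$. For $\nu\in\M(\R)$ we put $\widehat\nu(s)=\int e^{\ri sx}\,d\nu(x)$.

\section{\bf Besov spaces}

We use the same class of functions as \cite{AP}. Fix a smooth function $w\ge0$ supported in $[1/2,2]$ such that $\sum_{n\in\Z}w(2^{-n}s)=1$ for $s>0$. For a tempered distribution $f$, define $f_n^\pm$ and $f_n$ by
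$$
(\F f_n^\pm)(s)=w(\pm2^{-n}s)(\F f)(s),\qquad f_n=f_n^++f_n^-.
$$
Then $f\in\Bes$ means that
$$
\sum_{n\in\Z}2^{nm}\|f_n\|_{L^\infty}<\infty\qquad\text{and}\qquad f^{(m)}=\sum_{n\in\Z}f_n^{(m)}.
$$
The second series converges uniformly by Bernstein's inequality, so $f^{(m)}$ is bounded and continuous. Also $\|f_n^\pm\|_{L^\infty}\le c\|f_n\|_{L^\infty}$, since $f_n^\pm$ is the convolution of $f_n$ with a function whose $L^1$ norm does not depend on $n$. As in \cite{Pe3,AP}, the $m$th operator derivative is understood as
\begin{equation}\label{series}
\frac{d^m}{dt^m}f(A_t)\df\sum_{n\in\Z}\frac{d^m}{dt^m}f_n(A_t),\qquad f\in\Bes.
\end{equation}

\section{\bf Derivatives of operator functions}

The facts in this section are known. They give a meaning to the left-hand side of \eqref{general}, and we include their proofs for completeness.

Equip the simplex $\Sigma_n=\{\theta\in[0,1]^{n+1}:\theta_0+\dots+\theta_n=1\}$ with the measure $d\theta=d\theta_1\cdots d\theta_n$, of mass $1/n!$. Put $\Gamma_0(s;A,K)=e^{\ri sA}$ and
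$$
\Gamma_n(s;A,K)\df n!\int_{\Sigma_n}e^{\ri s\theta_0A}Ke^{\ri s\theta_1A}\cdots Ke^{\ri s\theta_nA}\,d\theta .
$$
Iterating Duhamel's formula gives the Dyson series $e^{\ri sA_t}=\sum_{n\ge0}(\ri st)^n\Gamma_n(s;A,K)/n!$. Hence
\begin{equation}\label{dyson}
\frac{d^n}{dt^n}e^{\ri sA_t}=(\ri s)^n\Gamma_n(s;A_t,K)
\end{equation}
in the operator norm. Since $\|\Gamma_n\|\le\|K\|^n$, for a Schwartz function $f(x)=\int e^{\ri sx}\varphi(s)\,ds$ we may differentiate under the integral sign:
\begin{equation}\label{schwartz}
\frac{d^n}{dt^n}f(A_t)=\int_\R(\ri s)^n\varphi(s)\Gamma_n(s;A_t,K)\,ds.
\end{equation}

We use the following continuity property. Suppose that $K^{(k)}\to K$ in $\bS_m$, and that $X_j^{(k)}\to X_j$ strongly, together with the adjoints. Then
\begin{equation}\label{cont}
X^{(k)}_0K^{(k)}X^{(k)}_1\cdots K^{(k)}X^{(k)}_m\to X_0KX_1\cdots KX_m\quad\text{in }\bS_1.
\end{equation}
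Indeed, approximating $K$ by finite rank operators shows that $X_j^{(k)}K^{(k)}\to X_jK$ and $K^{(k)}X_j^{(k)}\to KX_j$ in $\bS_m$, and H\"older's inequality does the rest. The hypothesis on $X_j^{(k)}$ holds for $h_k(A)$ if $h_k\to h$ pointwise and boundedly. It also holds for $h(A+B_k)$ if $h$ is bounded and continuous, $B_k=B_k^*$ and $\|B_k\|\to0$; see \cite[Theorem VIII.20]{RS}.

In particular, $\|\Gamma_m(s;A,K)\|_{\bS_1}\le\|K\|^m_{\bS_m}$, and $\Gamma_m(s;A,K)$ is continuous in $\bS_1$ with respect to $s$ and with respect to perturbations of $A$ of small norm.

The estimate in the next lemma, and the splitting used to prove it, are due to Peller \cite{Pe3}. Fix a Schwartz function $\gamma$ such that $\gamma(0)=1$ and $\F\gamma$ has compact support.

\begin{lem}\label{block}
Let $f\in L^\infty(\R)$, and suppose that $\supp\F f$ lies in $[\sigma/2,2\sigma]$ or in $[-2\sigma,-\sigma/2]$. Then $t\mapsto f(A_t)$ is infinitely differentiable in the operator norm. Its $m$th derivative is a continuous $\bS_1$-valued function, and
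$$
\Big\|\frac{d^m}{dt^m}f(A_t)\Big\|_{\bS_1}\le C_m\sigma^m\|f\|_{L^\infty}\|K\|_{\bS_m}^m.
$$
Moreover, the Schwartz functions $g_k(x)=f(x)\gamma(x/k)$ satisfy $\frac{d^m}{dt^m}g_k(A_t)\to\frac{d^m}{dt^m}f(A_t)$ in $\bS_1$.
\end{lem}

\Pf After a dilation and a reflection we may assume that $\supp\F f\subset[1/2,2]$. Then $\supp\F g_k\subset[1/4,4]$ for large $k$. Choose $\psi\in C_c^\infty(0,5)$ with $\psi(s)=1/s$ on $[1/4,4]$. For $u\ge0$ put
$$
(\F q_u)(s)=(s-u)_+\psi(s),\qquad f_{[u]}(x)=e^{-\ri ux}(f*q_u)(x).
$$
The map $u\mapsto\F q_u$ is continuous into the Sobolev space $H^1(\R)$, so $u\mapsto q_u$ is continuous into $L^1(\R)$. It vanishes for $u\ge5$. Thus $\|f_{[u]}\|_{L^\infty}\le c\|f\|_{L^\infty}$. We claim that for $n\ge1$
\begin{equation}\label{split}
\frac{d^n}{dt^n}f(A_t)=\ri^nn!\sum_{j=0}^n\int_{\R_+^n}X_0KX_1\cdots KX_n\prod_{l\ne j}ds_l,
\end{equation}
where in the $j$th term $X_l=e^{\ri s_lA_t}$ for $l\ne j$, and $X_j=f_{[u]}(A_t)$ with $u=\sum_{l\ne j}s_l$.

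Consider first a Schwartz function $f(x)=\int e^{\ri sx}\varphi(s)\,ds$ with $\supp\varphi\subset[1/4,4]$. In \eqref{schwartz} pass to the variables $s_l=s\theta_l$, so that $s^n\,ds\,d\theta=ds_0\cdots ds_n$. Insert $1=\sum_js_j/s$, and in the $j$th term integrate first in $s_j$. This gives \eqref{split}, because
$$
\int_0^\infty\frac{s_j}{s_j+u}\,\varphi(s_j+u)e^{\ri s_jx}\,ds_j=f_{[u]}(x).
$$

Thus \eqref{split} holds for $g_k$. Let $F_n(t)$ be its right-hand side for the given $f$, and let $F_0(t)=f(A_t)$. Since $g_k\to f$ and $(g_k)_{[u]}\to f_{[u]}$ pointwise and boundedly, $\frac{d^n}{dt^n}g_k(A_t)\to F_n(t)$ strongly, with norms bounded uniformly in $k$ and $t$. Hence $F_n(t)-F_n(0)=\int_0^tF_{n+1}(\tau)\,d\tau$ for all $n$. Each $F_n$ is bounded, so each is Lipschitz, and $F_n'=F_{n+1}$ in norm. This proves \eqref{split}. The other assertions follow from \eqref{split} with $n=m$, by H\"older's inequality, \eqref{cont} and dominated convergence. \bl

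Applying the lemma to $f_n^\pm$, we see that the series \eqref{series} converges in $\bS_1$ uniformly in $t$. Its sum is therefore a bounded continuous $\bS_1$-valued function.

\section{\bf An estimate for matrices}

In this section $A$ and $K$ are Hermitian matrices. Let $P_a$, $a\in\sigma(A)$, be the spectral projections of $A$, and let
$$
D\df\sum_aP_aKP_a .
$$
This matrix commutes with $A$. It is an average of unitary conjugates of $K$, so $\tr D=\tr K$, $\|D\|\le\|K\|$ and $\|D\|_{\bS_1}\le\|K\|_{\bS_1}$.

For a square matrix $T$ with eigenvalues $\lambda_j$, repeated according to algebraic multiplicity, put $\Lambda(T)=\sum_j(\im\lambda_j)_+$. The function $\Lambda$ is continuous and positively homogeneous, and $\Lambda(T+c)=\Lambda(T)$ for real $c$. Define
$$
\rho(x,y)\df\frac1\pi\Lambda\big((A-x)^{-1}(K-y)\big)\ge0,\qquad x\in\R\setminus\sigma(A),\quad y\in\R.
$$

\begin{thm}\label{matrix}
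There is a real measure $\nu$ such that $\|\nu\|\le\tr|K|^m$ and
$$
\frac{d^m}{dt^m}\tr f(A+tK)\Big|_{t=0}=\int_\R f^{(m)}\,d\nu
$$
for every smooth function $f$ with bounded derivatives.
\end{thm}

The theorem rests on two lemmas. Both are due to Dinh, Le and Vuong \cite[\S\,3]{DLV}, as is the idea of the proofs. Our version of their argument is shorter because it uses only invertible $K$ and the continuity of $\Lambda$.

We recall the Herglotz theorem (see, e.g., \cite[\S\,3.4]{T}). Let $h\ge0$ be harmonic in the upper half-plane, and suppose that $vh(\ri v)\to M<\infty$ as $v\to+\infty$. Then
$$
h(x+\ri v)=\int_\R\frac{v\,d\omega(\xi)}{(x-\xi)^2+v^2}
$$
for a positive measure $\omega$ of mass $M$. Moreover, $\omega(\{a\})=\lim_{v\downarrow0}vh(a+\ri v)$, and $d\omega=\pi^{-1}h(x)\,dx$ on every open interval to which $h$ extends continuously.

\begin{lem}\label{mass}
If $K$ is invertible, then
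$$
\frac1\pi\int_\R\Lambda\big((A-x)^{-1}K\big)\,dx=\tr K_+-\tr D_+ .
$$
\end{lem}

\Pf For $\im z>0$ the matrix $(A-z)^{-1}K$ has no real eigenvalues. Indeed, if $Ke=\lambda(A-z)e$ with $\lambda\in\R$ and $e\ne0$, then $0=\im(Ke,e)=-\lambda\|e\|^2\im z$, so $\lambda=0$ and $Ke=0$, which is impossible. By the argument principle, the sum of the eigenvalues in the upper half-plane is therefore holomorphic in $z$. Its imaginary part
$$
h(z)=\Lambda\big((A-z)^{-1}K\big)
$$
is nonnegative and harmonic, and it extends continuously to $\R\setminus\sigma(A)$.

We have $v(A-\ri v)^{-1}\to\ri I$ as $v\to+\infty$, and $v(A-a-\ri v)^{-1}\to\ri P_a$ as $v\downarrow0$. So the measure $\omega$ that represents $h$ satisfies
$$
\omega(\R)=\Lambda(\ri K)=\tr K_+,\qquad\omega(\{a\})=\Lambda(\ri P_aK)=\tr(P_aKP_a)_+ ,
$$
since $P_aK$ and $P_aKP_a$ have the same eigenvalues. Thus $\omega(\sigma(A))=\tr D_+$, while the integral in the statement is $\omega(\R\setminus\sigma(A))$. \bl

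\begin{lem}\label{plane}
The function $\rho$ is integrable and vanishes almost everywhere for $|y|>\|K\|$. If $c\in\R$ and $g\in C^2(\R)$, then
\begin{equation}\label{homog}
\tr g(K+cA)-\tr g(D+cA)=\iint_{\R^2}g''(y+cx)\rho(x,y)\,dx\,dy.
\end{equation}
\end{lem}

\Pf For all but finitely many $b\in\R$, Lemma \ref{mass} applies to the matrix $K+cA-b$. Its block diagonal part is $D+cA-b$, and
$$
(A-x)^{-1}(K+cA-b)=(A-x)^{-1}\big(K-(b-cx)\big)+c.
$$
Hence
\begin{equation}\label{lines}
\int_\R\rho(x,b-cx)\,dx=\tr(K+cA-b)_+-\tr(D+cA-b)_+ .
\end{equation}
The right-hand side is continuous in $b$. It vanishes for $|b|\ge\|K+cA\|$, because $\tr D=\tr K$ and $\|D+cA\|\le\|K+cA\|$. The case $c=0$ gives the first assertion.

Now multiply \eqref{lines} by $g''(b)$ and integrate over $b\ge b_0=-\|K+cA\|$. For $\lambda\ge b_0$, the integral $\int_{b_0}^\infty g''(b)(\lambda-b)_+\,db$ differs from $g(\lambda)$ by an affine function of $\lambda$. The affine terms cancel because $\tr D=\tr K$, and we get \eqref{homog}. \bl

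{\bf Proof of Theorem \ref{matrix}.} Taking $c=1/t$ and $g(y)=f(ty)$ in \eqref{homog}, we obtain \eqref{planar} for $t\ne0$. For $t=0$ it is trivial. Differentiate \eqref{planar} $m$ times at $t=0$. Since $A$ and $D$ commute, the result is
\begin{equation}\label{explicit}
\tr\big(D^mf^{(m)}(A)\big)+m(m-1)\iint_{\R^2}f^{(m)}(x)\,y^{m-2}\rho(x,y)\,dx\,dy,
\end{equation}
where the second term is absent if $m=1$. This is the integral of $f^{(m)}$ against a real measure $\nu$. If $m=1$, then $\|\nu\|\le\tr|D|\le\tr|K|$. If $m\ge2$, then
$$
\|\nu\|\le\tr|D|^m+m(m-1)\iint_{\R^2}|y|^{m-2}\rho(x,y)\,dx\,dy=\tr|K|^m
$$
by \eqref{homog} with $c=0$ and $g(y)=|y|^m$. \bl

\section{\bf The general trace formula}

We return to an arbitrary self-adjoint operator $A$ and a self-adjoint $K\in\bS_m$. The two theorems below are Theorems 6.4 and 6.5 of \cite{AP}, with explicit constants.

\begin{thm}\label{measures}
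For each $t\in\R$ there is a unique $\nu_t\in\M(\R)$ such that
\begin{equation}\label{nut}
\tr\Big(\frac{d^m}{dt^m}f(A_t)\Big)=\int_\R f^{(m)}\,d\nu_t\qquad\text{for all }f\in\Bes.
\end{equation}
It is real, $\|\nu_t\|\le\|K\|_{\bS_m}^m$, and the map $t\mapsto\nu_t$ is weak-$*$ continuous.
\end{thm}

In particular, \eqref{key} holds on $\Bes$ with $c_m=1$. For $\mu\in\M(\R)$ put, following \cite{AP},
$$
\big\langle f(A_t),\mu^{(m)}\big\rangle\df(-1)^m\int_\R\frac{d^m}{dt^m}f(A_t)\,d\mu(t),
\qquad
\mu_{\{A,K\}}\df(-1)^m\int_\R\nu_t\,d\mu(t).
$$
The first integral converges in $\bS_1$ by \S\,3. The second is taken in the weak-$*$ sense.

\begin{thm}\label{main}
Let $\mu\in\M(\R)$. Then $\|\mu_{\{A,K\}}\|\le\|\mu\|\,\|K\|_{\bS_m}^m$, and
$$
\tr\big\langle f(A_t),\mu^{(m)}\big\rangle=\int_\R f^{(m)}\,d\mu_{\{A,K\}}\qquad\text{for all }f\in\Bes.
$$
\end{thm}

We first carry Theorem \ref{matrix} over to operators in the case of exponentials. A similar finite-dimensional approximation is used in \cite{PrS}.

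\begin{lem}\label{expo}
There is a unique real measure $\nu_{A,K}\in\M(\R)$ with $\widehat\nu_{A,K}(s)=\tr\Gamma_m(s;A,K)$. It satisfies $\|\nu_{A,K}\|\le\|K\|_{\bS_m}^m$, and it is weak-$*$ continuous with respect to perturbations of $A$ of small norm.
\end{lem}

\Pf We use a standard fact. If $\|\lambda_k\|\le M$ and $\widehat\lambda_k$ tends pointwise to a continuous function $\Phi$, then $\lambda_k$ has a weak-$*$ limit $\lambda$, with $\|\lambda\|\le M$ and $\widehat\lambda=\Phi$. To see this, test $\lambda_k$ against $\int e^{\ri sx}\varphi(s)\,ds$ with $\varphi$ in the Schwartz class; these functions are dense in $C_0(\R)$.

For matrices, the existence of $\nu_{A,K}$ and the bound follow from \eqref{dyson} and Theorem \ref{matrix} with $f(x)=e^{\ri sx}$. This also covers the case when $A$ has finite spectrum and $K$ has finite rank. For then the ranges of the operators $P_aK$ span a finite-dimensional subspace that reduces $A$ and $K$, and $K$ vanishes on its orthogonal complement.

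In general, let $A^{(k)}=h_k(A)$, where the real Borel functions $h_k$ take finitely many values and $h_k(x)\to x$ for all $x$. Let $K^{(k)}\to K$ be finite rank spectral truncations of $K$, so that $\|K^{(k)}\|_{\bS_m}\le\|K\|_{\bS_m}$. By \eqref{cont} and dominated convergence,
$$
\tr\Gamma_m\big(s;A^{(k)},K^{(k)}\big)\to\tr\Gamma_m(s;A,K),\qquad s\in\R.
$$
The limit is continuous in $s$, so the fact above gives $\nu_{A,K}$ and the bound. The same fact, with the continuity of $\Gamma_m$ in $A$, gives the last assertion. \bl

{\bf Proof of Theorem \ref{measures}.} Put $\nu_t=\nu_{A_t,K}$. The bound and the continuity come from Lemma \ref{expo}. For Schwartz functions, \eqref{nut} follows by taking the trace in \eqref{schwartz}. If $f$ and $g_k$ are as in Lemma \ref{block}, then $g_k^{(m)}\to f^{(m)}$ pointwise and boundedly, so \eqref{nut} passes from $g_k$ to $f$. Thus \eqref{nut} holds for the components $f_n^\pm$ of any $f\in\Bes$, and it remains to sum over $n$.

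Finally, \eqref{nut} for Schwartz functions $f$ with $\F f\in C_c^\infty(\R\setminus\{0\})$ determines $\widehat\nu_t$ away from $0$, and hence everywhere. This proves uniqueness. \bl

{\bf Proof of Theorem \ref{main}.} By definition,
$$
\int_\R F\,d\mu_{\{A,K\}}=(-1)^m\int_\R\Big(\int_\R F\,d\nu_t\Big)d\mu(t),\qquad F\in C_0(\R),
$$
which gives the bound. By dominated convergence the equality extends to all bounded continuous $F$. Take $F=f^{(m)}$ and apply \eqref{nut}. \bl

\section{\bf Absolute continuity and special cases}

To reach \eqref{taylor} we need one more property of $\mu_{\{A,K\}}$. It is Theorem 7.3 of \cite{AP}, where it is deduced from the existence of $\eta_m$. We prove it directly. The reduction to finite rank by multilinearity is in the spirit of \cite{PSS}, and for $m=1$ the argument is Krein's \cite{Kr}.

\begin{thm}\label{ac}
If $d\mu=g\,dt$ with $g\in L^1(\R)$, then $\mu_{\{A,K\}}$ is absolutely continuous.
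\end{thm}

\Pf Absolutely continuous measures form a closed subspace of $\M(\R)$. By the bound in Theorem \ref{main}, it is enough to consider a set of functions $g$ whose span is dense in $L^1(\R)$.

Let $m\ge2$ and $g\in C_c^\infty(\R)$. Joining the two outer exponentials under the trace, we get
$$
\tr\Gamma_m(s;A,K)=m!\int_{\Sigma_{m-1}}\theta_0\,\tr\big(e^{\ri s\theta_0A}K\cdots e^{\ri s\theta_{m-1}A}K\big)\,d\theta .
$$
By cyclic symmetry, the weight $\theta_0$ can be replaced with $1/m$. So $\tr\Gamma_m=\tr(\Gamma_{m-1}K)$, and by the same symmetry, for self-adjoint $L\in\bS_m$,
$$
\frac d{dr}\tr\Gamma_m(s;A,K+rL)\Big|_{r=0}=m\tr\big(\Gamma_{m-1}(s;A,K)L\big).
$$
Choose real $c_0,\dots,c_m$ such that $p'(0)=m\sum_jc_jp(j)$ for all polynomials $p$ of degree at most $m$, and put
$$
\lambda_L=\sum_{j=0}^mc_j\int_\R\nu_{A_t,K+jL}\,g(t)\,dt.
\qquad\text{Then}\qquad
\widehat\lambda_L(s)=\int_\R\tr\big(\Gamma_{m-1}(s;A_t,K)L\big)g(t)\,dt .
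$$
The second formula shows that $L\mapsto\lambda_L$ is real-linear and that $\lambda_K=(-1)^m\mu_{\{A,K\}}$. The first formula and Lemma \ref{expo} show that this map is bounded from the self-adjoint part of $\bS_m$ to $\M(\R)$. If $L$ has finite rank, then by \eqref{dyson} and integration by parts the function
$$
(\ri s)^{m-1}\widehat\lambda_L(s)=(-1)^{m-1}\int_\R\tr\big(e^{\ri sA_t}L\big)g^{(m-1)}(t)\,dt
$$
is bounded. Hence $\widehat\lambda_L\in L^2(\R)$, and $\lambda_L$ is absolutely continuous. It remains to let $L\to K$ in $\bS_m$.

Let $m=1$. It suffices to treat indicators of intervals, and after an affine change of $t$, the indicator of $[0,1]$. The measure $\xi_{A,K}=\int_0^1\nu_t\,dt$ satisfies
$$
\ri s\,\widehat\xi_{A,K}(s)=\tr\big(e^{\ri s(A+K)}-e^{\ri sA}\big),
$$
so $\xi_{A,K+L}=\xi_{A,K}+\xi_{A+K,L}$. Since $\|\xi_{A,K}\|\le\|K\|_{\bS_1}$, we may assume that $K=\kappa(\cdot,e)e$ has rank one. Then $\nu_t$ is $\kappa$ times the spectral measure of $A_t$ at the vector $e$. By the resolvent identity, its Cauchy transform at a nonreal point $z$ is $\zeta/(1+t\zeta)$, where $\zeta=\kappa((A-z)^{-1}e,e)\notin\R$. The Cauchy transform of $\xi_{A,K}$ is therefore $\log(1+\zeta)$. Its imaginary part is bounded, so $\xi_{A,K}$ has a bounded density. \bl

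The remaining trace formulae of \cite[\S\,7]{AP} can now be obtained together. Consider a functional
$$
\ell(\Phi)=\sum_{j=1}^N\alpha_j\Phi^{(k_j)}(t_j),\qquad0\le k_j<m,
$$
that vanishes on polynomials of degree less than $m$. By Taylor's formula, $\ell(\Phi)=\int\Phi^{(m)}(t)g_\ell(t)\,dt$ for smooth $\Phi$, scalar or operator-valued, where $g_\ell$ is a bounded function with compact support. For $f\in\Bes$ we put $\ell(f(A_t))=\sum_n\ell(f_n(A_t))$, in agreement with \eqref{series} and with the conventions of \cite{AP}.

\begin{cor}\label{special}
There is a unique $\eta\in L^1(\R)$ such that
$$
\tr\ell\big(f(A_t)\big)=\int_\R f^{(m)}(x)\eta(x)\,dx\qquad\text{for all }f\in\Bes,
$$
and $\|\eta\|_{L^1}\le\|g_\ell\|_{L^1}\|K\|_{\bS_m}^m$. In particular, \eqref{taylor} holds for all $f\in\Bes$, with
$$
\|\eta_m\|_{L^1}\le\frac1{m!}\|K\|_{\bS_m}^m .
$$
The corresponding formula for the difference $\sum_{j=0}^m(-1)^{m-j}\binom mjf(A+jK)$ holds with $\|\eta\|_{L^1}\le\|K\|_{\bS_m}^m$.
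\end{cor}

\Pf We have $\ell(f(A_t))=\langle f(A_t),\mu^{(m)}\rangle$ with $d\mu=(-1)^mg_\ell\,dt$, so Theorems \ref{main} and \ref{ac} apply. Uniqueness follows as in Theorem \ref{measures}. For the Taylor remainder, $g_\ell(t)=(1-t)^{m-1}/(m-1)!$ on $[0,1]$ and $g_\ell=0$ elsewhere. For the $m$th difference, $g_\ell$ is the $m$-fold convolution power of the indicator of $[0,1]$. \bl

{\bf Example.} Let $A=0$, and let $\kappa_j$ be the nonzero eigenvalues of $K$. Then $\nu_t=\sum_j\kappa_j^m\delta_{t\kappa_j}$. For $t>0$ this measure is nonnegative on $(0,\infty)$ and has sign $(-1)^m$ on $(-\infty,0)$. Hence $\|\nu_t\|=\|K\|_{\bS_m}^m$ and $\|\eta_m\|_{L^1}=\|K\|_{\bS_m}^m/m!$. Thus our bounds for $\nu_t$ and $\eta_m$ are attained for every $K$.

\end{document}
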